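\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\MMM}{\mathbb{M}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}{70mm}#2\end{minipage}\end{equation}}

\begin{document}

\title{A Conserved Matter Density for Relativistic Collapse Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a relativistic collapse theory, different hypersurfaces through a space-time point assign different matter densities to it. Bedingham et al.\ removed the ambiguity by using the wave function on the past light cone, but their density is not conserved: one detection can change the total mass. We give a relativistic law under which the matter current is exactly conserved and has non-negative density in every frame. Matter moves along the flow lines of the current computed on future light cones, with weights fixed by the whole history of collapses. We prove that this law has exactly one solution for a class of discrete collapse models, which includes the relativistic GRW model and models with local interactions. The density computed on any spacelike hypersurface is a conditional expectation of the new density, and so is the past light cone density. For pointers made of distinguishable particles, the empirical predictions are preserved up to an explicit error. We also show that the dependence on later collapses cannot be avoided.
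\end{abstract}

\maketitle

\section{Background}

Collapse theories such as the GRW theory \cite{GRW86} subject the wave function $\psi$ to a stochastic law. To describe matter in space-time they can be given a mass density, which Ghirardi, Grassi, and Benatti \cite{GGB95} took to be the expectation value of the mass density operator. In a relativistic theory there is a wave function $\psi_\Sigma$ for each spacelike hypersurface $\Sigma$ \cite{AA81}, and the density becomes a current $m^\nu$. Three things may be asked of this current:
\begin{enumerate}
\item It should be defined without a preferred slicing of space-time.
\item It should behave like matter: its density should be non-negative in every frame, and $\partial_\nu m^\nu=0$.
\item It should agree with the wave function: if some $\psi_\Sigma$ puts a particle in a region of $\Sigma$ with certainty, then the mass of that particle should be there.
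\end{enumerate}

Bedingham, D\"urr, Ghirardi, Goldstein, Tumulka, and Zangh\`\i\ \cite{BDG14} met the first demand by computing $m(x)$ from the wave function on the past light cone $PLC(x)$. This remains the standard prescription \cite{Myr21,Muc26}; see \cite{MOSW26} for a recent review of relativistic collapse theories. As its authors point out, it has no conservation law. It also fails the third demand on hypersurfaces that pass between the two detections of an EPR experiment.

The second demand is a known difficulty for collapse theories \cite{MOS20}. Fedida and Kent \cite{FK26} recently treated the corresponding problem for energy-momentum by adding a source concentrated on the future light cone of each collapse. We shall see that, for the mass current, no retarded correction can meet both the second and the third demand. Bohmian world lines do yield conserved currents, but the versions known to give quantum statistics use a foliation, possibly one extracted from $\psi$ \cite{DGNSZ14}. The light cone model of Goldstein and Tumulka \cite{GT03} has no foliation, but it does not preserve the $|\psi|^2$ distribution. Sutherland's current \cite{Sut08}, built from an initial and a final wave function, is covariant and conserved, but its density can be negative.

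Two earlier ideas enter our construction. Kent \cite{Ken15} defined quantities at $x$ by conditioning on late-time data outside the future light cone of $x$. Bedingham \cite{Bed11} and Tumulka \cite{Tum11} observed that non-relativistic collapses can be read as noisy information about Bohmian trajectories.

\section{Scope}

We give a law for $m$ that meets all three demands, and we prove that it has a unique solution. The law for $\psi$ is unchanged, and $m$ is a function of the collapses alone. The law of \cite{BDG14} is recovered as the mean of $m(x)$ given the past light cone of $x$.

We treat $N$ Dirac particles with discrete collapses, and we verify our hypotheses for two models of the kinds considered in \cite{BDG14}. When a hypersurface cuts through an extended collapse, a convention is needed for the wave function on it; ours is stated with each model.

The setting is narrower than that of \cite{BDG14}. We make no claim about continuous collapse, about the energy-momentum tensor, or about the models of \cite{Tum20,Pic26}. For identical particles we obtain only a one-sided estimate on pointer positions. Finally, $m(x)$ depends on collapses later than $x$. Assertion \eqref{nogo} shows that this is necessary.

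\section{Matter density}

Space-time is the half $\MMM=\{t>0\}$ of Minkowski space, with signature $(+{-}{-}{-})$ and speed of light 1. We write $J^\pm$ and $I^\pm$ for the causal and the timelike future and past, and $\Sigma_t$ for a hyperplane of constant time. A vector is \emph{causal} if it lies in the closed future cone. A \emph{hypersurface} is a smooth graph $t=h(\vx)$ with $0<\inf h\le\sup h<\infty$ and $\sup|\nabla h|<1$. Every compact piece of a spacelike Cauchy surface that lies in $\MMM$ is part of such a graph, so the frame used here is only a convenience.

A \emph{world line} is a 1-Lipschitz function $\gamma:[0,\infty)\to\RRR^3$, identified with its graph. It meets each hypersurface once. With locally uniform convergence, the world lines form a locally compact separable metrizable space $\Gamma$. Given masses $M_i$ and probability measures $\mu_i$ on $\Gamma$, define $m$ by
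\be\label{m}
\int \alpha_\nu m^\nu\,d^4x=\sum_{i=1}^N M_i\int\mu_i(d\gamma)\int_\gamma\alpha
\ee
for test covector fields $\alpha$. In general $m$ is a vector-valued measure and need not be a function. It is causal, and it is conserved because $\int_\gamma df=0$ for test functions $f$. The mass in a region $S$ of a hypersurface is
\be\label{mS}
m(S)=\sum_i M_i\,\mu_i\{\gamma:\gamma\text{ meets }S\}\,,
\ee
so the total mass is always $\sum_iM_i$. Conversely, every conserved causal current of finite mass is a superposition of world lines \cite[Thm.~8.2.1]{AGS}. Our task is thus to find a law for the $\mu_i$.

For a solution $\psi(y_1,\ldots,y_N)$ of $N$ free Dirac equations, the current of particle $i$ is
\be\label{J}
\J_i^{\nu_i}[\psi](y_i)=\int\prod_{l\neq i}d\sigma_{\nu_l}(y_l)\;
\overline\psi\,\gamma^{\nu_1}\otimes\cdots\otimes\gamma^{\nu_N}\psi\,,
\ee
where the $\gamma^\nu$ are the Dirac matrices and the integrals run over any Cauchy surface. It is causal and divergence-free, with total flux $\|\psi\|^2$. We regard each $\psi_\Sigma$ as such a solution and put $j_{i,\Sigma}=\J_i[\psi_\Sigma]$. The law of \cite{BDG14} is
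\be\label{PLC}
m_{PLC}(x)=\sum_i M_i\,j_{i,PLC(x)}(x)\,.
\ee

\section{Relativistic law for $\psi$}

Fix a particle $i$ and drop its index. A history $\omega\in\Omega$ is a countable set of collapses, with distribution $\PPP$. Spaces of histories are standard Borel, and all maps are Borel.

To each collapse $a$ belongs a non-empty open set $F_a=J^+(F_a)$, consisting of the points from which the particle can no longer affect $a$. The \emph{record} at $x$ is
\be
\omega_x=\{a\in\omega: x\in F_a\}\,.
\ee
For localized collapses, it consists of those outside the causal future of $x$. Let $\F_x$ be the $\sigma$-algebra generated by $\omega_x$. Then $\omega_x$ determines $\omega_{x'}$ for all $x'\in J^-(x)$, and the $\F_{(n,\boldsymbol 0)}$ increase to the full $\sigma$-algebra as $n\to\infty$. A random field is \emph{adapted} if its value at $x$ is a function of $(x,\omega_x)$.

Let $j(x)$ be the current of the particle at $x$ in the state collapsed by all of $\omega_x$. This is an adapted causal vector field, the future light cone counterpart of $j_{PLC(x)}(x)$. It is not conserved either. Write $j=(\rho,\rho\vv)$, with $\vv=0$ where $\rho=0$. We need four properties:
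\begin{itemize}
\item[(Q1)] \emph{Discreteness.} For each $\omega$ and $x$ there is a neighborhood $O$ of $x$ such that, on $O\cap J^-(x)$, the record is constant and $j$ is Lipschitz.
\item[(Q2)] \emph{Conservation in the mean.} If $f$ is adapted, is $C^1$ in $x$, is uniformly bounded together with its gradient, and vanishes outside a fixed compact set, then $\EEE\int j^\nu\partial_\nu f\,d^4x=0$.
\item[(Q3)] \emph{Full flux.} For every hypersurface, $\EEE\int_\Sigma j\cdot d\sigma=1$. For every $y$ there is a random region $U_y$ such that, for all $A\in\F_y$, the field $1_A1_{U_y}$ is adapted and
\[
\lim_{t\to\infty}\EEE\Bigl[1_A\int_{\Sigma_t\cap U_y}\rho\,d^3x\Bigr]=\PPP(A)\,.
\]
\item[(Q4)] \emph{No signaling.} Let $\Sigma$ be a hypersurface through $x$, or $PLC(x)$. The collapses that enter $j_\Sigma(x)$ can be read off from $\omega_x$, and $j_\Sigma(x)$ is the conditional mean of $j(x)$ given these collapses.
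\end{itemize}
In the following two models, we take the initial wave function $\psi_0$ to have square-integrable derivatives of all orders. This condition is Lorentz invariant.

\emph{Model I: local collapses and interactions.} This is a version, with extended regions, of the scheme with prescribed collapse events \cite{AA81,Ghi00}. We are given countably many closed balls $S_a\subset\MMM$, each in a spacelike hyperplane $\Pi_a$. Any two are spacelike separated or ordered, where $a\prec b$ means $S_a\subset I^-(S_b)$ and $S_b\subset I^+(S_a)$. For each $y$, all but finitely many lie in $I^+(y)$. This last condition holds, for example, for a locally finite family in a bounded region of space.

For each $a$ there are finitely many smooth functions $k_{a,z}:\Pi_a^N\to\CCC$ with $\sum_z|k_{a,z}|^2=1$. They do not depend on the $l$-th variable while it is outside $S_a$. The operator $K_{a,z}$ multiplies the Cauchy data on $\Pi_a^N$ by $k_{a,z}$. If there is only one $z$, it is a phase and describes an impulsive interaction. Operators of spacelike separated balls commute, since a one-particle solution with data supported in one ball vanishes on the other.

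Call a finite set $B$ of balls \emph{initial} if it contains the predecessors of its elements. Given outcomes $z_a$ for $a\in B$, let $K_B$ be the ordered product of the $K_{a,z_a}$. These outcomes have probability $\|K_B\psi_0\|^2$, and $j_B$ denotes the current of the normalized vector $K_B\psi_0$. We set $F_a=\MMM\setminus J^-(S_a)$. Then $j(x)$ is $j_B(x)$ for $B=\{a:x\in F_a\}$, while $j_\Sigma(x)$ is $j_B(x)$ for
\[
B=\{a: S_a\subset I^-(\Sigma)\text{ or }x\in I^+(S_a)\}\,.
\]
Both sets are initial, and the first contains the second. If $\Sigma$ cuts no ball, the second is simply the set of balls before $\Sigma$.

\emph{Model II: the relativistic GRW model} \cite{Tum06,Tum09}. For one free massive particle, take a seed point $X_0\in\MMM$ and independent waiting times $s_1,s_2,\ldots$ with a common exponential distribution. Let $H_n$ be the hyperboloid at proper time $s_n$ in the future of $X_{n-1}$. The full flux of a free massive Dirac current passes through every such hyperboloid \cite{DP03,Tum09}. Let $g_z$ be a Gaussian on $H_n$ centered at $z$, with $\int g_z(x)^2d^3z=1$. The flash $X_n\in H_n$ has probability density $p(z)=\|g_z\psi\|^2$, and $\psi$ is replaced by the normalized vector $g_{X_n}\psi$. For $N$ particles, the positive-operator-valued measure governing the flashes is the tensor product of the one-particle measures.

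We set $F_a=I^+(H_n)$ for the $n$-th collapse of particle $i$. Since there is no interaction, we set $F_a=\MMM$ for the collapses of the other particles. In $j_\Sigma(x)$ we condition on the flashes of the other particles before $\Sigma$, and we apply those collapses of particle $i$ whose hyperboloid passes below $x$. This last rule differs from that of \cite{Tum06}, where the position of the flash decides.

\claim{models}{Models I and II have the properties (Q1)--(Q4).}

Proof for Model I: The $K_{a,z}$ preserve the regularity assumed of $\psi_0$, so each $j_B$ is smooth. A compact set meets only finitely many of the open future sets $F_a$, and (Q1) follows.

For $x\notin I^+(S_a)\cup I^-(S_a)$ we have
\be\label{local}
\sum_z\J[K_{a,z}\psi](x)=\J[\psi](x)\,.
\ee
To see this, take the other variables in \eqref{J} on $\Pi_a$. If $x\in\Pi_a$, use $\sum_z|k_{a,z}|^2=1$. Otherwise, the solution at $y_i=x$ depends only on data whose $i$-th variable is outside the interior of $S_a$. There $k_{a,z}$ is a function of the other variables alone, and the same sum applies.

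Summing over outcomes, latest first, we obtain from \eqref{local} that
\be\label{cond}
\EEE\bigl[j_{B'}(x)\,\big|\,\text{outcomes in }B\bigr]=j_B(x)
\ee
whenever $B\subset B'$ are initial and $x\notin I^\pm(S_a)$ for all $a\in B'\setminus B$. This gives (Q4).

Call $\partial F_a$ a \emph{wall}. It consists of $S_a$ and a piece of a light cone. Two walls meet in dimension at most two, since ordered balls have disjoint walls and spacelike separated balls have different cones. Between the walls $j$ is divergence-free, so by Gauss' theorem
\be\label{gauss}
\int j^\nu\partial_\nu f\,d^4x=-\sum_a\int_{\partial F_a}f\,[j]\cdot d\sigma\,,
\ee
where $[j]$ is the jump. At a point $x$ on one wall only, $[j](x)$ has mean zero given $\omega_x$, by \eqref{cond}. As $f(x)$ is a function of $\omega_x$, (Q2) follows.

Now let $B$ be initial, let $U=\bigcap_{b\in B}F_b$, and let the event $A$ depend on the outcomes in $B$. On $U$ the field $\EEE[1_A(j-j_B)]$ is divergence-free by (Q2). By \eqref{cond} it vanishes outside $\bigcup_{a\notin B}J^+(S_a)$. This union lies in $U$, and its part up to any hypersurface $\Sigma$ is compact. So the field has zero flux through $\Sigma\cap U$. The choice $B=\emptyset$ gives the first half of (Q3). The choice $B=\{a:y\in F_a\}$, $U_y=U$ gives the second, since $\Sigma_t\subset U$ for large $t$.

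Proof for Model II: Condition on all flashes of the other particles. By the product structure, particle $i$ then follows the one-particle process with a random initial density matrix $\varrho$. It is the martingale limit of the reduced density matrices conditioned on finitely many of those flashes, and its mean is the reduced density matrix of $\psi_0$. Thus $\mathrm{tr}\,\varrho(1-\Delta)^n<\infty$ for all $n$ almost surely, and the current $j^{(n)}$ after $n$ collapses is smooth on and above $H_n$.

The walls $H_n$ lie one above the other, and $H_n$ lies above the time $s_1+\cdots+s_n$. So the number of walls reaching below a given time is at most a Poisson variable. This gives (Q1). The probability density of the first $n$ flashes, and its product with $j^{(n)}$, are both linear in $\varrho$. Hence (Q4) is Bayes' rule.

On $H_n$ we have $j^{(n)}=g_{X_n}^2\,j^{(n-1)}/p(X_n)$. Since $\int g_z^2\,d^3z=1$, the jump has mean zero given the other particles' flashes, the waiting times, and $X_1,\ldots,X_{n-1}$. Each term of \eqref{gauss} is bounded by $2\sup|f|$, so we may average term by term, and (Q2) follows. The flux of $j-j^{(0)}$ through $\Sigma$ is also a sum of jump terms, which gives the first half of (Q3).

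For the second half, let $H_\kappa$ be the first hyperboloid that does not pass below $y$, and let $U_y=I^+(H_\kappa)$. The record $\omega_x$ shows whether $x\in U_y$, and if so it determines $\omega_y$. The flux of $j$ through $\Sigma_t\cap U_y$ is the flux of $j^{(\kappa)}$ through the part of $H_\kappa$ below $\Sigma_t$, plus jump terms with $n>\kappa$. The former increases to 1, and the latter have mean zero on $A$, q.e.d.

\section{Relativistic law for $m$}

We propose that $m$ be given by \eqref{m}, where for each particle $\mu=\mu_i$ is a probability measure on $\Gamma$, depending on $\omega$, that satisfies two conditions:
\begin{itemize}
\item[(a)] Almost every world line is a flow line of $j$, that is, $\dot\gamma(t)=\vv(t,\gamma(t))$ for almost all $t$.
\item[(b)] For every bounded adapted covector field $\alpha$ that vanishes outside a fixed compact set,
\[
\EEE\int\mu(d\gamma)\int_\gamma\alpha=\EEE\int\alpha_\nu j^\nu\,d^4x\,.
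\]
\end{itemize}
Condition (b) says that $j(x)$ is the mean current given $\omega_x$. By monotone convergence it extends to every adapted $\alpha$ that is non-negative on causal vectors. Our main result is:

\claim{main}{Under (Q1)--(Q3), there is a $\mu$ satisfying (a) and (b), and it is unique up to a null set of histories.}

The proof also gives a formula. Let $\gamma^x$ be the flow line of $j$ traced backwards from $x$, and let $G$ be a bounded function of a finite initial segment of a world line. Then, with limits in $L^1(\PPP)$,
\be\label{formula}
\int G\,d\mu=\lim_{n\to\infty}\lim_{t\to\infty}
\EEE\Bigl[\int_{\Sigma_t}\!G(\gamma^x)\rho\,d^3x\,\Big|\,\F_{(n,\boldsymbol 0)}\Bigr].
\ee
In words, collapses keep changing the weight that $j$ gives to a bundle of its flow lines, and $\mu$ gives the bundle its final weight along its whole length.

Proof: Steps 2 and 3 adapt the duality between value functions and occupation measures that is used in control theory \cite{FV89}. It applies here because a supremum over the causal curves ending at $x$ is itself adapted.

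\emph{Step 1: Continuous fields suffice.} Let $\varphi_\varepsilon\ge0$ be smooth, with integral 1, and supported on causal vectors of Euclidean length at most $\varepsilon$. Put
\[
f_\varepsilon(x)=\int\varphi_\varepsilon(u)f(x-u)\,d^4u\,,
\]
with $f=0$ for $t\le0$. If $f$ is bounded and adapted, then $f_\varepsilon$ is adapted and smooth, with bounded derivatives. If $f(x)$ is a function of $\omega_x$ alone, then $f_\varepsilon\to f$ pointwise by (Q1). So the bounded continuous adapted fields generate the $\sigma$-algebra of $(x,\omega_x)$. They form an algebra. By the monotone class theorem, two finite signed measures on $\MMM\times\Omega$ that agree on them agree on all bounded adapted fields.

\emph{Step 2: An inequality.} For causal $u$, consider Lagrangians
\be
L(x,u)=\alpha_\nu(x)u^\nu+w(x)\sqrt{u^\nu u_\nu}\,.
\ee
Here $\alpha$ is bounded, adapted, and continuous, $w\ge0$ is continuous and non-random, and both vanish outside a fixed compact set $C$. Let $W_L(\gamma)$ be the action of $\gamma$, and let $V^*=\sup_\gamma W_L(\gamma)\ge0$. We claim that
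\be\label{ineq}
\EEE\int L(x,j(x))\,d^4x\le\EEE\,V^*\,.
\ee

Let $V(x)$ be the supremum of the action over causal curves from $\{t=0\}$ to $x$. The action is continuous under local $L^1$ convergence of the velocity together with convergence of an end point. So both suprema can be taken over countable families of curves, and they are measurable. The field $V$ is bounded and vanishes outside $J^+(C)$. It is adapted, because it involves $\alpha$ only in $J^-(x)$. At times after $C$ we have $V\le V^*$.

Appending a straight segment to a curve shows that
\[
V(x+ru)\ge V(x)+\int_0^rL(x+su,u)\,ds
\]
for causal $u$ and $r>0$. Smoothing in $x$ and differentiating in $r$ gives $u^\nu\partial_\nu V_\varepsilon(x)\ge L_\varepsilon(x,u)$ for every causal $u$, in particular for $u=j(x)$.

Let $\chi(t)$ decrease smoothly from 1 to 0 on $[T,T+1]$, with $T$ large. Applying (Q2) to $\chi V_\varepsilon$, we find
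\begin{align*}
\EEE\int L_\varepsilon(x,j)\,d^4x
&\le\EEE\int\chi\,j^\nu\partial_\nu V_\varepsilon\,d^4x\\
&=\EEE\int|\chi'|\,V_\varepsilon\,\rho\,d^4x\\
&\le\int|\chi'(t)|\;\EEE[V^*Z_t]\,dt\,,
\end{align*}
where $Z_t=\int_{\Sigma_t}\rho\,d^3x$.

Choose $y$ with $C\subset J^-(y)$, so that $V^*$ is $\F_y$-measurable. By (Q3), $\EEE Z_t=1$ and the mean flux outside $U_y$ tends to zero. Hence $\EEE[1_AZ_t]\to\PPP(A)$ for $A\in\F_y$. Approximating $V^*$ uniformly by simple functions, we get $\EEE[V^*Z_t]\to\EEE V^*$. Letting $T\to\infty$ and then $\varepsilon\to0$ proves \eqref{ineq}.

\emph{Step 3: Existence.} The random measures on $\Gamma$ of mass at most 1 form the positive part of the unit ball in the dual of $L^1(\Omega;C_0(\Gamma))$. This set is convex and weak-$*$ compact. On it, put
\[
\Phi(\mu,L)=\EEE\int W_L\,d\mu-\EEE\int L(x,j)\,d^4x\,.
\]
The function $\gamma\mapsto\int_\gamma\alpha$ is continuous with compact support. The weighted proper time $\int_\gamma w\,d\tau$ is bounded, compactly supported, and upper semicontinuous, its integrand being concave in $\dot\gamma$. It is therefore a decreasing limit of continuous functions with compact support. So $\Phi$ is upper semicontinuous in $\mu$.

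Fan's minimax theorem \cite{Fan53} applies to a function on a product of two convex sets that is affine in each argument and upper semicontinuous in the first, the first set being compact. It yields
\[
\max_\mu\inf_L\Phi=\inf_L\max_\mu\Phi\,.
\]
For given $L$, choose for each $\omega$ a nearly optimal curve from the countable family, and let $\mu$ be the point mass on it. By \eqref{ineq}, this shows $\max_\mu\Phi\ge0$. Hence there is one $\mu$ with $\Phi(\mu,L)\ge0$ for all $L$.

Taking $w=0$ and both signs of $\alpha$ gives (b) for continuous $\alpha$, and Step 1 gives it in general. The choice $\alpha=1_{\{0<t<1\}}dt$ and (Q3) yield $\EEE\mu(\Gamma)=1$, so $\mu(\Gamma)=1$ almost surely.

Consider the measure $\PPP(d\omega)\mu(d\gamma)\,w\,dt$, with $x=(t,\gamma(t))$. By (b), it gives $(x,\omega_x)$ the same distribution as $\PPP(d\omega)\,w\rho\,d^4x$ does, and the conditional mean of $\dot\gamma$ given $(x,\omega_x)$ is $\vv$. The function $\sqrt{1-|\dot\gamma|^2}$ is strictly concave. So Jensen's inequality gives
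\be\label{jensen}
\EEE\int\mu(d\gamma)\int_\gamma w\,d\tau\le\EEE\int w\sqrt{j^\nu j_\nu}\,d^4x\,,
\ee
with equality exactly when $\dot\gamma=\vv$ almost everywhere on $\{w>0\}$. But $\Phi\ge0$ with $\alpha=0$ is the reverse inequality. As $w$ is arbitrary, (a) holds.

\emph{Step 4: Flux through a hypersurface.} We show that (b) implies
\be\label{flux}
\EEE\int\mu(d\gamma)\,f(\gamma\cap\Sigma)=\EEE\int_\Sigma f\,j\cdot d\sigma
\ee
for every bounded adapted $f$ and every hypersurface $\Sigma=\{t=h(\vx)\}$. By Step 1 we may take $f$ continuous with $0\le f\le1$. Apply (b) to
\[
\alpha=\varepsilon^{-1}f\;1_{\{-\varepsilon<t-h<0\}}\;d(t-h)
\]
and let $\varepsilon\to0$. The left side converges to the left side of \eqref{flux}. By (Q1), $j$ is continuous from the past, so Fatou's lemma gives ``$\ge$'' in \eqref{flux}. The same holds for $1-f$. By (Q3) the two inequalities add up to $1\ge1$, so both are equalities.

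\emph{Step 5: Uniqueness.} Let $\mu$ satisfy (a) and (b). Taking $\alpha=1_{\{\rho=0\}}dt$ shows that almost every world line spends zero time at zeros of $\rho$. Taking $\alpha=1_R1_{\{\rho>0\}}\rho^{-1}dt$, with $R$ a bounded region, gives an expectation of at most the volume of $R$. So almost every world line has
\be\label{regular}
\int_0^t\frac{ds}{\rho(s,\gamma(s))}<\infty
\ee
for all $t$. Such a line meets no zero of $\rho$ at a time $s>0$. If it did, (Q1) would give $\rho(s',\gamma(s'))\le\text{const}\cdot(s-s')$ just before $s$, and the integral would diverge.

At most one flow line obeying \eqref{regular} ends at a given point $x$. Indeed, suppose two of them agree at a time $s>0$. By (Q1) and $\rho>0$, the field $\vv$ is Lipschitz in the nearby causal past of their common point. By Gr\"onwall's inequality they agree on an interval before $s$, and by continuity they agree down to $t=0$.

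Call this line $\gamma^x$, and put $G(\gamma^x)=0$ if there is none. The line is singled out by a Borel condition, so it depends measurably on $(x,\omega)$ by the Lusin--Souslin theorem. The condition involves $j$ only in $J^-(x)$, so $G(\gamma^x)$ is adapted.

For $A\in\F_y$ and large $t$, apply \eqref{flux} on $\Sigma_t$ to the field $1_A1_{U_y}G(\gamma^x)$:
\begin{multline*}
\EEE\Bigl[1_A\int\mu(d\gamma)\,G(\gamma)\,1_{U_y}(\gamma\cap\Sigma_t)\Bigr]\\
=\EEE\Bigl[1_A\int_{\Sigma_t\cap U_y}G(\gamma^x)\rho\,d^3x\Bigr]\,.
\end{multline*}
Dropping the restriction to $U_y$ changes each side by at most $\sup|G|\;\EEE\int_{\Sigma_t\setminus U_y}\rho\,d^3x$; on the left this uses \eqref{flux} again. By (Q3) the bound tends to zero, and it does not depend on $A$. Thus the inner limit in \eqref{formula} is $\EEE[\int G\,d\mu\,|\,\F_{(n,\boldsymbol 0)}]$. The martingale convergence theorem now gives \eqref{formula}. Its right side does not involve $\mu$, and countably many $G$ determine a measure on $\Gamma$, q.e.d.

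Conditions (a) and (b) refer to no frame or foliation. By uniqueness, the law is therefore Lorentz covariant. Uniqueness also shows that, in a system of two independent parts, each part has the current it would have alone. Moreover, by \eqref{jensen}, condition (a) can be replaced by a variational principle: among the solutions of (b), $\mu$ is the one that maximizes the mean proper time for every weight $w$.

\section{Quantum measurements}

From now on we assume (Q1)--(Q4). We first relate $m$ to the wave functions $\psi_\Sigma$.

\claim{all}{Let $\Sigma$ be any hypersurface, and let $f(x)$ be bounded and depend only on $x$ and the collapses that enter $j_{i,\Sigma}(x)$. Then
\[
\EEE\int\mu_i(d\gamma)f(\gamma\cap\Sigma)=\EEE\int_\Sigma f\,j_{i,\Sigma}\cdot d\sigma\,.
\]
The same holds with $j_{i,PLC(x)}(x)$ in place of $j_{i,\Sigma}(x)$ throughout.}
Proof: By (Q4), $f$ is adapted, so \eqref{flux} applies. By (Q4) again, $j$ can be replaced there by its conditional mean.

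So the conflicting densities on different hypersurfaces, and the density \eqref{PLC}, are all conditional means of one conserved current. They differ only in the collapses on which one conditions.

\claim{sharp}{Let $S\subset\Sigma$ be a region such that, for each $i$, the same collapses enter $j_{i,\Sigma}(x)$ at all $x\in S$. Let $p_i$ be the flux of $j_{i,\Sigma}$ through $S$. Then
\[
\EEE\Bigl|m(S)-\sum_iM_ip_i\Bigr|\le2\,\EEE\sum_iM_ip_i(1-p_i)\,.
\]}
Proof: Let $Y_i=\mu_i\{\gamma\text{ meets }S\}\in[0,1]$. By \eqref{all}, $p_i$ is the conditional mean of $Y_i$ given those collapses. Take the mean of $|Y_i-p_i|\le Y_i(1-p_i)+(1-Y_i)p_i$ and sum over $i$ with weights $M_i$.

In Model I the hypothesis holds whenever $\Sigma$ cuts no ball. The third demand holds even without this hypothesis: taking $f=1_{\{j_{i,\Sigma}=0\}}$ in \eqref{all} shows that, almost surely, none of the mass of particle $i$ crosses $\Sigma$ where $j_{i,\Sigma}$ vanishes.

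Now consider $n$ measurements. The $r$-th pointer consists of a fixed set of particles. It is read on a hypersurface containing disjoint regions $S_{r,\beta}$, one for each possible outcome $\beta$. Let $\beta_r$ be the outcome selected by the wave function; we suppose that it is determined by the collapses in the common past of these regions. Let $1-\epsilon_r$ be the mean fraction of the pointer's mass that \eqref{PLC} puts in $S_{r,\beta_r}$. The argument of \cite{BDG14} for the adequacy of \eqref{PLC} is that $\epsilon_r$ is small and that the $\beta_r$ have nearly the quantum distribution.

\claim{pointer}{For every $\delta>0$, with probability at least $1-\sum_r\epsilon_r/\delta$, each pointer has more than the fraction $1-\delta$ of its mass $m$ in $S_{r,\beta_r}$.}
Proof: Let $\Delta_r$ be the fraction outside $S_{r,\beta_r}$. It is non-negative because each $\mu_i$ is a probability measure. The past light cone case of \eqref{all}, with $f=1_{S_{r,\beta_r}}$, gives $\EEE\Delta_r=\epsilon_r$. So $\PPP(\Delta_r\ge\delta)\le\epsilon_r/\delta$, and we sum over $r$.

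Say that a pointer reads $\beta$ if more than half of its mass is in $S_{r,\beta}$. Taking $\delta=1/2$, we obtain:

\claim{born}{The joint distribution of the pointer readings differs from that of $(\beta_1,\ldots,\beta_n)$ by at most $2\sum_r\epsilon_r$ in total variation.}

For identical particles, which Model I allows, a pointer is not a fixed set of particles. Assertions \eqref{main} and \eqref{all} still hold. By Markov's inequality they imply that the wrong pointer positions are nearly empty with high probability, whenever \eqref{PLC} leaves them nearly empty on average. The right position has the correct conditional mean mass, but we have no useful bound on the fluctuations of that mass.

\section{Example}

We return to the example of \cite{BDG14}. One particle of mass $M$ is in an equal superposition of two compactly supported packets near distant points $\vy$ and $\vz$. A detector acts at time $T$. We describe it by Model I with a single ball $D\subset\Sigma_T$, whose interior contains the packet at $\vy$. The function $k_{\text{fired}}$ is 1 on that packet and 0 outside $D$.

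Shortly after $T$, the law \eqref{PLC} still puts the mass $M/2$ at $\vz$. The total mass is then $3M/2$ if the detector fired and $M/2$ if it did not.

Under the new law, $m$ is $M$ times the current of the surviving packet, at all times. Indeed, this current equals $j$ outside $J^-(D)$. Inside $J^-(D)$ it equals $2j$ or $0$, each with probability $1/2$. So (a) and (b) hold, and \eqref{main} excludes any other solution. The mass is thus at $\vy$ before the detection exactly when the detector is going to fire.

Some dependence of this kind is forced. Let $D'\subset\Sigma_T$ be a slightly larger ball with the same center as $D$.

\claim{nogo}{Let $m'$ be any conserved causal current of finite mass whose restriction to $J^-(D)$ is the same for both outcomes. Then $m'(D)$ when the detector fires is at most $m'(D')$ when it does not.}
Proof: Write $m'$ as a superposition of world lines, and let $C=J^-(D)\cap\Sigma_{T-\varepsilon}$. For almost all $\varepsilon$, the mass $m'(C)$ is the same for both outcomes. Every world line through $D$ passes through $C$. For small $\varepsilon$, every world line through $C$ passes through $D'$, q.e.d.

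The third demand requires the two masses in \eqref{nogo} to be $M$ and $0$. So the second and third demands cannot both be met by a law that computes $m(x)$ from the collapses outside the causal future of $x$. This covers \eqref{PLC} together with any correction that propagates into the future of a collapse.

\section{EPR-type experiments}

Two particles of mass $M$ in the singlet state pass through equally oriented Stern--Gerlach magnets in spacelike separated regions $A$ and $B$. Before detection their state is
\be
\tfrac{1}{\sqrt2}\bigl(|\text{left}\rangle|\text{right}\rangle-|\text{right}\rangle|\text{left}\rangle\bigr)\,,
\ee
with the packets in disjoint channels. We describe the two detectors as in the example. Consider hypersurfaces that cross the channels and cut neither ball.

\claim{epr}{On every such hypersurface $\Sigma$ that lies after at least one of the two detections, the mass in each channel is almost surely the one computed from $\psi_\Sigma$.}
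Proof: After either detection, $\psi_\Sigma$ has each particle in a definite channel. So each $p_i$ is 0 or 1, and \eqref{sharp} applies.

For the law \eqref{PLC} the corresponding statement is false, as shown in \cite[assertion (9)]{BDG14}. If $\Sigma$ lies after the detection in $B$ and before that in $A$, that law puts $M/2$ in a channel of $A$ where $\psi_\Sigma$ vanishes.

Berndl et al.\ \cite{BDGZ96} proved that, in general, no law for world lines makes the \emph{joint} distribution of the crossing points equal to $|\psi|^2$ in all frames. This does not conflict with \eqref{all}, which concerns one particle at a time. A matter density needs only these one-particle distributions, and \eqref{all} shows that they can be matched on all hypersurfaces at once.

\end{document}
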